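\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Pair arithmetical equivalence by counting lines]
{Pair arithmetical equivalence for quadratic fields by counting lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi$ be a finite order Hecke character of a quadratic field,
different from its conjugate $\chi^c$. Li and Rudnick showed that $\chi$
shares its L-function with a character of another number field exactly
when $\chi^c/\chi$ has order two. We obtain both implications from one
computation, that of the orbit of a line in the representation induced
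by $\chi$. After the standard passage from L-functions to
representations, the proof uses only the definition of induction and the
existence of an eigenvector.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Fields with the same zeta function}
Number fields with a common Dedekind zeta function are called
{\em arithmetically equivalent}. They need not be isomorphic: Gassmann
\cite{Gassmann} gave an example in degree $180$, and Perlis \cite{Perlis}
found that the least degree of such an example is $7$.

\subsection{Pairs with the same L-function}
For a number field $K\subset\bar\Q$ put $G_K=\Gal(\bar\Q/K)$. By a
{\em character} of $G_K$ we mean a continuous homomorphism
$G_K\to\C^\times$, which by class field theory amounts to a finite order
Hecke character of $K$. It is {\em quadratic} if it takes exactly two
values. Following Li and Rudnick \cite{LR}, if $\chi$ and $\eta$ are
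characters of $G_K$ and $G_M$, we call $(\chi,K)$ and $(\eta,M)$
{\em arithmetically equivalent} when $K\not\simeq M$ and
\[
L(s,\chi,K)=L(s,\eta,M).
\]
These are Artin L-functions, with the Euler factors at all finite primes
included. Equivalent pairs occur already for quadratic fields, the first
example being due to Hecke (see \cite[page 243]{Serre}).

\subsection{Connection with dihedral representations}\label{sec:earlier}
Let $K$ be quadratic and fix $c\in G_\Q\setminus G_K$. The conjugate
$\chi^c(h)=\chi(c^{-1}hc)$ does not depend on the choice of $c$. Finding a
pair equivalent to $(\chi,K)$ means inducing
$\rho=\Ind_K^\Q\chi:=\Ind_{G_K}^{G_\Q}\chi$ from a second field. There are
several known ways to decide when this is possible.

Li and Rudnick \cite[\S2]{LR} get a necessary condition from Mackey's
formula and Frobenius reciprocity. For sufficiency they determine the
structure of the image of $\rho$, locate a second quadratic field inside
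the fixed field of its center, diagonalize $\rho$ over that field, and
apply their Mackey criterion again.

The answer can also be read off from Serre's account of dihedral
representations \cite[\S7]{Serre}. Here one shows that the image of $\rho$
in $\PGL(2,\C)$ is dihedral of order $2n$, with $n$ the order of
$\chi^c/\chi$, matches the inducing fields with its cyclic subgroups of
index two, and counts those subgroups. A third way is to show, by Clifford
theory, that the inducing fields correspond to the quadratic characters
$\omega$ with $\rho\otimes\omega\simeq\rho$, and then to find these by
decomposing $\rho\otimes\rho^\vee$. For related criteria see Rohrlich
\cite{Rohrlich} and, over local fields, Schmidt and Turki \cite{ST}.
Fields of higher degree have recently been treated by Kida, Matsukawa and
Watanabe \cite{KMW} using Clifford theory, and by Katayama and Yoshikawa
\cite{KY} using Mackey's formula and extraspecial groups.

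\subsection{The method}
Our purpose is a simpler proof of the following result.

\begin{thm}[{Li and Rudnick \cite[Theorem 1.1]{LR}}]\label{main}
Let $\chi$ be a character of $G_K$, where $K$ is a quadratic field, and
assume $\chi^c\ne\chi$. There exists a pair arithmetically equivalent to
$(\chi,K)$ if and only if $\delta:=\chi^c/\chi$ is quadratic.
\end{thm}

A two-dimensional representation is induced from a character precisely
when some line in it has an orbit of size two. We observe that every line
fixed by an element outside $G_K$ has an orbit of size $\#\delta(G_K)$.
Both implications follow at once, the second field being given by the
stabilizer of the line. Thus we need neither the structure of the image of
$\rho$, linear or projective, nor its irreducibility. Frobenius
reciprocity, Mackey's formula and Clifford theory do not appear.

The ingredients have precedents. Eigenvectors of $\rho(c)$ are used in
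\cite[\S2.6]{LR}, at a stage where the second field is already known.
Pairs of permuted lines are the classical systems of imprimitivity, and
looking for them directly is a familiar device for reflection groups; see
for instance \cite[\S6]{Taylor}. Geometrically, our orbit is the vertex set
of a regular polygon preserved by the dihedral group of
\S\ref{sec:earlier}. Our point is that this orbit alone proves the theorem.

The proof is given in \S\ref{sec:proof}. In \S\ref{sec:examples}, which is
only illustrative, we write down the second pair when $\chi$ is quadratic.
The separate classification of conductors in \cite[\S4]{LR} is not
discussed here.

\section{The criterion for quadratic fields}\label{sec:proof}

\subsection{L-functions, induced representations and lines}
Write $G=G_\Q$. All representations of $G$ are complex and factor through
a finite Galois group. We recall two standard facts, in which $M$ is a
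number field of any degree and $\eta$ is a character of $G_M$.

\medskip
\noindent{\bf (A)} {\em $L(s,\chi,K)=L(s,\eta,M)$ if and only if
$\Ind_K^\Q\chi\simeq\Ind_M^\Q\eta$.}
\medskip

Indeed, induction preserves Artin L-functions
\cite[VII, (10.4)]{Neukirch}, which gives ``if''. Conversely, let both
representations factor through the finite group $\Gal(E/\Q)$. For $p$
unramified in $E$, the coefficient of $p^{-s}$ in each L-function is the
trace of $\Frob_p$. By Chebotarev's theorem \cite[VII, (13.4)]{Neukirch},
every element of $\Gal(E/\Q)$ is such a Frobenius element. So equal
L-functions give equal traces, and traces determine a representation
\cite[\S2.3]{SerreRep}.

\medskip
\noindent{\bf (B)} {\em A two-dimensional representation of $G$ is
isomorphic to $\Ind_M^\Q\eta$ if and only if it contains a line $\ell$
whose orbit has size two, whose stabilizer is $G_M$, and on which $G_M$
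acts by $\eta$.}
\medskip

This restates the definition \cite[\S3.3]{SerreRep}, which asks that $G_M$
act by $\eta$ on a line $\ell$ and that the space be
$\bigoplus_{g\in G/G_M}g\ell$. A plane is the direct sum of a family of
lines exactly when the family consists of two distinct lines.

\subsection{The orbit of an eigenline}
Let $V=\Ind_K^\Q\chi$. Then $V=V_1\oplus V_2$ with $V_2=cV_1$. The group
$G_K$ acts on the lines $V_1$ and $V_2$ by $\chi$ and $\chi^c=\chi\delta$,
and each element outside $G_K$ interchanges them.

\begin{prop}\label{orbit}
Let $\ell\subset V$ be a line with $g\ell=\ell$ for some
$g\in G\setminus G_K$. Then the $G$-orbit of $\ell$ has size
$\#\delta(G_K)$.
\end{prop}

\begin{proof}
As $g$ interchanges $V_1$ and $V_2$, the line $\ell$ is neither of them.
So $\ell=\C(v_1+v_2)$ with $0\ne v_j\in V_j$. For $h\in G_K$,
\begin{equation}\label{action}
h(v_1+v_2)=\chi(h)\bigl(v_1+\delta(h)v_2\bigr).
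\end{equation}
Hence the $G_K$-orbit of $\ell$ has exactly one line for each value of
$\delta$. It is the whole $G$-orbit, because $G=G_K\cup G_Kg$ and
$g\ell=\ell$.
\end{proof}

\subsection{A proof of Theorem \ref{main}}
Suppose $(\eta,M)$ is arithmetically equivalent to $(\chi,K)$. By (A) and
(B), $G_M$ is the stabilizer of a line $\ell\subset V$ with an orbit of
size two. Then $G_M$ and $G_K$ are distinct subgroups of index two, so
some element of $G_M$ lies outside $G_K$. Proposition~\ref{orbit} gives
$\#\delta(G_K)=2$.

Conversely, suppose $\#\delta(G_K)=2$, and let $\ell\subset V$ be spanned
by an eigenvector of $c$. Its orbit has size two by
Proposition~\ref{orbit}. So its stabilizer, which is open, is $G_M$ for a
quadratic field $M$, and acts on $\ell$ by a character $\eta$. By (B) and
(A), $L(s,\chi,K)=L(s,\eta,M)$. Since $c\in G_M$, the quadratic fields $M$
and $K$ are distinct, hence not isomorphic. \qed

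\medskip
{\bf Remarks.} 1. The assumption $\chi^c\neq\chi$ was not used. Thus a pair
$(\chi,K)$ with $\chi^c=\chi$ is equivalent to no other pair. Omitting (A)
from the argument gives the version for representations,
\cite[Theorem 2.2]{LR}.

2. For any equivalent pair $(\eta,M)$, formula \eqref{action} shows that
$G_K\cap G_M=\ker\delta$ and that $\eta=\chi$ on this subgroup. In
particular $\delta$ is the character of the extension $KM/K$. These are the
relations found in \cite[Proposition 2.1]{LR}.

3. One can also list all the equivalent pairs. Let $\delta$ be quadratic
and let $v_1+v_2$ be an eigenvector of $c$ with eigenvalue $b$, so that
$cv_1=bv_2$ and $cv_2=bv_1$. The lines other than $V_1,V_2$ are
$\C(v_1+zv_2)$ with $z\in\C^\times$. On them $G_K$ acts by $z\mapsto\pm z$
and $c$ by $z\mapsto 1/z$, so the orbits of size two are $\{\pm1\}$ and
$\{\pm i\}$. Only the first has $c$ in its stabilizer. Hence exactly two
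fields $M$ occur, each with a character $\eta$ unique up to conjugation.

\section{Examples with quadratic characters}\label{sec:examples}

For quadratic $\chi$ the lines above can be seen inside $\bar\Q$, and one
recovers the classical description of the quartic subfields of a dihedral
field of degree $8$. Given a number field $F$ and $\gamma\in F^\times$, let
$\chi_\gamma$ be the character $h\mapsto h(\sqrt\gamma)/\sqrt\gamma$ of
$G_F$.

\begin{prop}\label{kummer}
Let $K$ be a quadratic field, and let $\alpha\in K^\times$ have norm $d$
which is not a square in $K$. Put $M=\Q(\sqrt d)$ and
$\beta=\Tr_{K/\Q}\alpha+2\sqrt d$. Then $(\chi_\alpha,K)$ and
$(\chi_\beta,M)$ are arithmetically equivalent.
\end{prop}

\begin{proof}
Choose $x,y\in\bar\Q$ with $x^2=\alpha$, $y^2=c(\alpha)$ and $xy=\sqrt d$.
Since $xy\notin K$, we have $M\ne K$, and $x,y$ are linearly independent
over $\Q$. Elements of $G_K$ send $(x,y)$ to $(\pm x,\pm y)$, and the other
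elements of $G$ send it to $(\pm y,\pm x)$. By (B), applied to the line
through $x$, the plane $\C\otimes_\Q(\Q x+\Q y)$ is
$\Ind_K^\Q\chi_\alpha$. An element of $G$ preserves the line through $x+y$
exactly when its two signs agree, that is, when it fixes $xy$. So this line
has stabilizer $G_M$, which acts on it by $\chi_\beta$ because
$(x+y)^2=\beta$. Now apply (B) and (A).
\end{proof}

\noindent Example 1. Let $q=a^2+16b^2$ be any prime $\equiv1\bmod 8$, and
take $\alpha=a+4bi$. Then
\[
L\bigl(s,\chi_{a+4bi},\Q(i)\bigr)
=L\bigl(s,\chi_{2a+2\sqrt q},\Q(\sqrt q)\bigr);
\]
compare the infinite family in \cite[\S5.1]{LR}.

\medskip
\noindent Example 2. The element $\alpha=7+2\sqrt5$ has norm $29$, so
\[
L\bigl(s,\chi_{7+2\sqrt5},\Q(\sqrt5)\bigr)
=L\bigl(s,\chi_{14+2\sqrt{29}},\Q(\sqrt{29})\bigr);
\]
compare \cite[\S5.2, Example 1]{LR}.

\end{document}
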